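\documentclass[10pt,a4paper]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\hT}{\widehat{\mathcal{T}}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\ls}{\lambda_\star}
\newcommand{\xs}{x_\star}

\title{Detecting a planted $D$-ary tree in a sparse random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the detection and reconstruction of a complete $D$-ary tree with $K$ vertices planted in an Erd\H{o}s--R\'enyi graph with $n$ vertices and constant average degree $\lambda$. We show that both problems have the critical density
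\[
\ls=\min_{x>0}\frac1x\sum_{k=0}^D\binom Dk^2k!\,x^k,
\]
which equals $4+2\sqrt2$ for binary trees. For $\lambda<\ls$, detection and partial reconstruction become possible at $K=(1+o(1))\log(n)/\gamma$, where $\gamma$ is a relative entropy per vertex, and a polynomial-time scan achieves both. For $\lambda\ge\ls$, the detection threshold is of order $\sqrt n$, and reconstruction is impossible whenever $K=o(n)$. This settles three conjectures of Massouli\'e, Stephan and Towsley: one is true, one is false, and one holds exactly when $\lambda\ge\ls$.
\end{abstract}

\section{Introduction}

A small group of vertices in a large network can reveal itself through the way its members are connected. The most studied case is that of a community, which is a group with unusually many internal edges \cite{AV,VA}. However, a group can also be organized as a hierarchy, in which each member contacts a few subordinates. Such a group spans a tree. A sparse network already contains a great many trees, so it is not clear when one more can be noticed.

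Massouli\'e, Stephan and Towsley \cite{MST} posed this question for a tree with $K$ vertices planted in an Erd\H{o}s--R\'enyi graph with average degree $\lambda$. They answered it for paths. If $\lambda<1$, then a path can be detected and located once $K$ exceeds a constant times $\log n$. If $\lambda>1$, then detection needs $K$ of order $\sqrt n$, and reconstruction is impossible for $K=o(n)$. For complete $D$-ary trees they conjectured a similar picture, with the transition at the density $\lambda_D$ where a Poisson Galton--Watson tree starts to contain an infinite $D$-ary subtree. Above $\lambda_D$ they left detection open for $K=o(\sqrt n)$. Below $\lambda_D$ they found the critical height up to an additive error of order $\log\log\log n$, and made two more conjectures.

Later work gives bounds for arbitrary planted graphs \cite{EH}, relates low-degree bounds to indistinguishability after adding noise \cite{CL}, and treats planted spanning trees \cite{AALRS}. To our knowledge, the phase diagram for $D$-ary trees has remained open.

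Our scan test and truncated lower bound resemble those of Bogerd, Castro, van der Hofstad and Verzelen \cite{BCHV}. For a community in an inhomogeneous graph, they scan for its \emph{most informative subgraph} in place of the community itself, and they match this test by a lower bound in which the likelihood ratio is truncated on the same evidence. In our problem the inhomogeneity comes from the random surroundings of the planted vertices. A copy of the tree proves nothing by itself. The evidence is carried by small subgraphs that contain far too many copies of one of its branches.

In this paper we determine the phase diagram for every $D\ge2$ and $\lambda>0$. There are two phases, as for paths, but the transition is not at $\lambda_D$, which is of order $D$. It is at an algebraic number $\ls$ of order $D^2$. The main step shows that a divergent second moment of the local likelihood ratio forces its typical value to be exponentially large in the size of the tree.

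\section{Model and results}\label{sec:results}

Fix an integer $D\ge2$ and $\lambda>0$, and let $p=\lambda/n$. Let $\Gamma_h$ be the complete $D$-ary tree whose leaves are at distance $h$ from the root. It has $K_h=1+D+\dots+D^h$ vertices. We let $h=h_n\to\infty$ with $K:=K_h\le n$, and write $\Gamma=\Gamma_h$. Let $G_0$ be an Erd\H{o}s--R\'enyi graph on $[n]$ with edge probability $p$. We observe one graph $G$ and must decide between:
\begin{itemize}
\item[$H_0$:] There is no planted tree, that is, $G=G_0$.
\item[$H_1$:] There is an injection $\phi:V(\Gamma)\to[n]$ such that $G=G_0\cup\phi(\Gamma)$.
\end{itemize}
The corresponding laws are $\P_0$ and $\P_\phi$. The worst-case risk of a test $\psi_n$ is
\[
R_n(\psi_n):=\P_0(\psi_n=1)+\max_\phi\P_\phi(\psi_n=0).
\]
Tests are \emph{asymptotically powerful} if $R_n\to0$, and \emph{asymptotically powerless} if $\liminf R_n\ge1$.

For reconstruction we take $\phi$ uniformly at random and write $C_\phi$ for its image. An estimator is a possibly randomized set $\widehat C$ of $K$ vertices computed from $G$. It achieves \emph{partial reconstruction} if $|\widehat C\cap C_\phi|/K$ exceeds a positive constant with high probability. Reconstruction is \emph{impossible} if $\E|\widehat C\cap C_\phi|=o(K)$ for every estimator.

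\paragraph{Notation.} We write $(d)_k=d(d-1)\cdots(d-k+1)$, and $\sigma_k$ for the $k$-th elementary symmetric polynomial. An embedding is an injective graph homomorphism. The height of a vertex of $\Gamma_h$ is its distance to the leaves below it. Implicit constants may depend on $D$, $\lambda$ and $\eps$. The matching polynomial of the complete bipartite graph with $d$ vertices on each side is
\[
F_d(x):=\sum_{k=0}^d\frac{(d)_k^2}{k!}\,x^k .
\]
The function $F_D(x)/x$ is strictly convex on $(0,\infty)$ and diverges at both ends. We denote its minimizer by $\xs$, and define
\begin{equation}\label{eq:ls}
\ls:=F_D(\xs)/\xs=F_D'(\xs).
\end{equation}

\subsection{Critical density}

We first quantify the evidence carried by a rooted tree $t$. Let
\[
W_h(t):=\lambda^{-(K_h-1)}\,\#\{\text{root-preserving embeddings of $\Gamma_h$ into $t$}\}.
\]
Then $W_0=1$. If $t_1,\dots,t_N$ are the subtrees at the children of the root, then
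\begin{equation}\label{eq:rec}
W_{h+1}(t)=c\,\sigma_D\bigl(W_h(t_1),\dots,W_h(t_N)\bigr),\qquad c:=D!/\lambda^D .
\end{equation}
Let $\T$ be a Galton--Watson tree with $\mathrm{Poi}(\lambda)$ offspring. Let $\hT$ be the infinite $D$-ary tree, whose vertices we call planted, with an independent copy of $\T$ rooted at each vertex. We abbreviate $W_h=W_h(\T)$ and $\hW_h=W_h(\hT)$.

\begin{lemma}\label{lem:gamma}
There is a number $\gamma=\gamma(D,\lambda)\ge0$ such that
\[
\E\log\hW_h=\gamma K_h+O(1)\qquad\text{and}\qquad\operatorname{Var}(\log\hW_h)=O(K_h).
\]
\end{lemma}

Thus $\gamma$ is the evidence per planted vertex. We have no closed form for it, but we can say exactly when it vanishes:

\begin{theorem}\label{thm:crit}
For every $D\ge2$, we have $\gamma>0$ if and only if $\lambda<\ls$.
\end{theorem}

\subsection{Information theoretic lower bound}

The next result holds with all parameters known and with no limit on computation.

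\begin{theorem}\label{thm:lower}
Let $0<\eps<1$ be fixed.
\begin{itemize}
\item[(a)] Suppose that $\lambda\ge\ls$. Then all tests are asymptotically powerless if $K=o(\sqrt n)$, and reconstruction is impossible if $K=o(n)$.
\item[(b)] Suppose that $\lambda<\ls$ and $\gamma K\le(1-\eps)\log n$. Then all tests are asymptotically powerless and reconstruction is impossible.
\end{itemize}
\end{theorem}

Part (a) is tight, because counting edges is asymptotically powerful when $K/\sqrt n\to\infty$ \cite{MST}. Indeed, planting shifts the mean of this count by $(K-1)(1-p)$, and its variance is $O(n)$. We show next that part (b) is tight as well.

\subsection{Scan test}

Let $\lambda<\ls$ and fix $\eps>0$. By Theorem~\ref{thm:crit} there is a smallest integer $j$ with $\gamma K_j\ge(1+\eps)\log n$, and $K_j=\Theta(\log n)$. However large the planted tree is, we only look for its branches of height $j$.

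\begin{definition}
Given a constant $\kappa$, a rooted subtree $T$ of $G$ is \emph{informative} if it has at most $\kappa K_j$ vertices and $W_j(T)\ge n^{1+\eps/2}$.
\end{definition}

The subtree need not be induced. The scan test rejects the null hypothesis when $G$ contains an informative subtree.

\begin{theorem}\label{thm:scan}
Suppose that $\lambda<\ls$ and $\gamma K\ge(1+\eps)\log n$. There is a constant $\kappa=\kappa(D,\lambda,\eps)$ for which the scan test is asymptotically powerful. Its expected running time is polynomial in $n$ under both hypotheses.
\end{theorem}

Repeating the scan also locates the tree. Fix $\delta\in(0,1)$ and start from $S=\emptyset$. As long as some informative subtree has at most $\delta K_j/2$ vertices in $S$, add all its vertices to $S$. At the end, let $\widehat C$ be a uniformly chosen $K$-subset of $S$ if $|S|>K$, and any $K$-set containing $S$ otherwise.

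\begin{theorem}\label{thm:rec}
Suppose that $\lambda<\ls$, $\gamma K\ge(1+\eps)\log n$ and $K=o(n)$. There is a constant $\delta=\delta(D,\lambda,\eps)$ for which $\widehat C$ achieves partial reconstruction in polynomial expected time.
\end{theorem}

No estimator recovers a fraction $1-o(1)$ of the planted vertices in the setting of \cite{MST}, because a positive fraction of them are leaves. If $K$ is of order $n$, then a random guess already achieves partial reconstruction.

\subsection{The conjectures of Massouli\'e, Stephan and Towsley}

Let $p_h:=\P(W_h>0)$ be the probability that $\T$ contains $\Gamma_h$ at its root. Following \cite{MST}, define $\lambda_D:=\sup\{\lambda:p_h\to0\}$. Since $p_{h+1}=\P(\mathrm{Poi}(\lambda p_h)\ge D)$, we have $\lambda_D=\min_{\mu>0}\mu/\P(\mathrm{Poi}(\mu)\ge D)$. Taking $\mu=D$, and keeping the first three terms of $F_D$, gives
\[
\lambda_D\le2D<D^2+\sqrt2\,D(D-1)\le\ls .
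\]
The conjecture in the abstract of \cite{MST} is that $D$-ary trees behave for $\lambda>\lambda_D$ as paths do for $\lambda>1$. Theorems \ref{thm:lower}--\ref{thm:rec} decide it immediately:

\begin{corollary}
The conjectured behavior, with detection threshold $\sqrt n$ and no reconstruction for $K=o(n)$, holds if and only if $\lambda\ge\ls$. For $\lambda_D<\lambda<\ls$, trees of size $O(\log n)$ can be detected and partially reconstructed.
\end{corollary}

For $\lambda<\lambda_D$, let $\underline h:=\max\{i:p_i>\log(n)/n\}$ and $\overline h:=\min\{i:p_i<1/n\}$. (A different convention for heights shifts $h$, $\underline h$ and $\overline h$ together.) It is proved in \cite{MST} that all tests are powerless if $h\le\underline h-C\log\log\log n$ for a suitable constant $C$. The two remaining conjectures state that this extends to all $h\le\underline h$, and that partial reconstruction is possible for all $h\ge\overline h$. The first fails, although only by a bounded number of levels, and the second holds.

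\begin{corollary}\label{cor:low}
Let $\lambda<\lambda_D$.
\begin{itemize}
\item[(a)] There is a constant $h_0$ such that all tests are asymptotically powerless if $h\le\underline h-h_0$.
\item[(b)] Along an infinite sequence of values of $n$, there are heights $h\le\underline h$ for which the scan test is asymptotically powerful.
\item[(c)] If $h\ge\overline h$ and $K=o(n)$, then partial reconstruction is possible in polynomial expected time.
\end{itemize}
\end{corollary}

\section{Examples}

We now evaluate \eqref{eq:ls}. Although we assume $D\ge2$, note that $\inf_xF_1(x)/x=1$ is the threshold for paths found in \cite{MST}.

\subsection{Binary trees}

Here $F_2(x)=1+4x+2x^2$, so $\xs=1/\sqrt2$ and $\ls=4+2\sqrt2$. At average degree $6$, a planted binary tree with a large enough multiple of $\log n$ vertices can be detected. At average degree $7$, one with $n^{0.49}$ vertices cannot. Both densities are well above $\lambda_2\approx3.35$.

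\subsection{Trees of larger degree}

The gap between the two densities widens quickly:
\begin{center}
\begin{tabular}{lccccc}
\toprule
$D$&2&3&4&5&6\\
\midrule
$\lambda_D$&3.35&5.15&6.80&8.37&9.88\\
$\ls$&6.83&17.80&34.17&55.96&83.17\\
\bottomrule
\end{tabular}
\end{center}
Since $F_D(u/D^2)\to\e^u$, we have $\ls/D^2\to\min_u\e^u/u=\e$. The same constant appears in the threshold for belief propagation with one hidden community \cite{Mon}.

\section{Discussion}

We comment here on the scope of the results and on questions that they leave open.

\paragraph{Computational complexity.}
Away from the thresholds, everything that is statistically possible is achieved in polynomial expected time. However, our exponent grows as $\lambda\uparrow\ls$ or $\eps\downarrow0$. We have not tried to optimize it.

\paragraph{Behavior near the critical density.}
After taking logarithms, \eqref{eq:rec} resembles the depinning recursion of Derrida and Retaux \cite{DR}. This suggests that $\gamma$ vanishes faster than any power of $\ls-\lambda$. We do not prove this. We also do not determine the largest fraction of the tree that can be recovered.

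\paragraph{Other planted trees.}
The threshold is explicit because the third moment of $W_h$ is still bounded at the density where the second moment is about to diverge (Lemma~\ref{lem:third}). We verify this by a computation specific to $D$-ary trees, and it need not hold for other families.

\section{Proofs}

We begin with the scan test and the estimator, then prove Theorem~\ref{thm:crit}, and then the lower bound. The proofs of Lemmas \ref{lem:gamma} and \ref{lem:third} are deferred to Section~\ref{sec:aux}.

We use two consequences of the multivariate Mecke formula \cite[Chapter 4]{LP}. In our setting, this formula says that the expectation of a sum over ordered $k$-tuples of distinct children of the root of $\T$ equals $\lambda^k$ times the expectation with $k$ additional independent children in their place.

First, by \eqref{eq:rec} and induction, $W_h$ is the likelihood ratio between the first $h$ generations of $\hT$ and those of $\T$. That is,
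\begin{equation}\label{eq:bias}
\E[W_hf(\T_{\le h})]=\E[f(\hT_{\le h})]\qquad\text{for all }f\ge0.
\end{equation}
This is size-biasing in the manner of \cite{LPP}. In particular, $(W_h)$ is a martingale with mean one, $\E\hW_h^\theta=\E W_h^{1+\theta}$ for $\theta\ge0$, and $\E[1/\hW_h]=p_h\le1$.

Second, let $N\sim\mathrm{Poi}(\lambda)$, let $Y,Y_1,Y_2,\dots$ be i.i.d.\ nonnegative variables with mean one, independent of $N$, and let $U=d!\,\lambda^{-d}\sigma_d(Y_1,\dots,Y_N)$. Grouping pairs and triples of $d$-tuples by their coinciding indices gives
\begin{equation}\label{eq:mom}
\E U^2=F_d(x),\qquad\E U^3=\Phi_d(x,y),\qquad\text{where }x=\E Y^2/\lambda,\quad y=\E Y^3/\lambda^2,
\end{equation}
and
\begin{equation}\label{eq:Phi}
\Phi_d(x,y):=\sum_{k=0}^d\frac{(d)_k^3}{k!}\,y^kM_{d-k}(x),\qquad
M_d(x):=\sum_{r,s,t\ge0}\frac{(d)_{r+s}(d)_{s+t}(d)_{t+r}}{r!\,s!\,t!}\,x^{r+s+t}.
\end{equation}
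Here $k$ counts the indices shared by all three tuples, and $r,s,t$ count those shared by exactly two. Note that $F_d'=d^2F_{d-1}$ and $\partial_y\Phi_d=d^3\Phi_{d-1}$.

\subsection{Proof of Theorem \ref{thm:scan}: Scan test is powerful}\label{sec:scan}

\paragraph{Type-I error.}
If $G$ contains an informative subtree, then there are at least $\lambda^{K_j-1}n^{1+\eps/2}$ embeddings of $\Gamma_j$ into $G$. Under $\P_0$ their expected number is at most $n\lambda^{K_j-1}$. By Markov's inequality, the type-I error is at most $n^{-\eps/2}$.

\paragraph{Type-II error.}
Since $j\le h$, the planted tree has $D^{h-j}$ disjoint branches of height $j$. Fix one of them, and let $i$ be a constant to be chosen. Let $T$ be the union of this branch and the balls of radius $i$ in $G_0$ around its vertices. There are $O(\log n)$ such balls. By the usual breadth-first coupling, they can be coupled with probability $1-o(1)$ to disjoint independent copies of $\T_{\le i}$.

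Under this coupling $T$ is a tree, which we root at the top of the branch. By the law of large numbers, with high probability it has at most $\kappa K_j$ vertices, where $\kappa:=2(1+\lambda+\dots+\lambda^i)$. At each planted vertex of height greater than $i$, keep only the term of \eqref{eq:rec} that uses the $D$ planted children. This gives
\[
\log W_j(T)\ge K_{j-i-1}\log c+\sum_u\log\hW_i^{(u)},
\]
where $u$ ranges over the $D^{j-i}$ planted vertices of height $i$ in the branch, and the $\hW_i^{(u)}$ are independent copies of $\hW_i$. We have $K_{j-i-1}\le D^{j-i}\le D^{-i}K_j$ and $D^{j-i}K_i=K_j-K_{j-i-1}$. Hence Lemma~\ref{lem:gamma} and the law of large numbers show that, with high probability,
\[
\log W_j(T)\ge(\gamma-CD^{-i})K_j,
\]
where $C$ does not depend on $i$. Choose $i$ so that $\gamma-CD^{-i}\ge\gamma(1+\eps/2)/(1+\eps)$. Then $T$ is informative with high probability.

\paragraph{Running time.}
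There are at most $4^k$ rooted trees with $k$ vertices, up to isomorphism. Embed one of them edge by edge. Each edge goes either to one of at most $D+1$ planted edges, or to one of at most $n$ other pairs, each present with probability $p$. The expected number of rooted subtrees of $G$ with $k$ vertices is thus at most $n4^k(\lambda+D+1)^k$. For $k\le\kappa K_j$ this is polynomial in $n$. These subtrees can be listed by adding one leaf at a time, and evaluated by \eqref{eq:rec}.\qed

\subsection{Proof of Theorem \ref{thm:rec}: Repeated scanning finds the tree}

\paragraph{Informative subtrees contain many planted vertices.}
By the count just used, the expected number of embeddings of $\Gamma_j$ into $G$ that use at most $\delta K_j$ planted edges is at most
\[
n\lambda^{K_j-1}\sum_{k\le\delta K_j}\binom{K_j-1}{k}\Bigl(\frac{D+1}{\lambda}\Bigr)^k .
\]
As $K_j=O(\log n)$, we can fix $\delta$ so small that the sum is at most $n^{\eps/4}$ for large $n$. With high probability there are then fewer than $\lambda^{K_j-1}n^{1+\eps/2}$ such embeddings. On this event, every informative subtree has more than $\delta K_j$ planted edges, and so more than $\delta K_j$ planted vertices.

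Each step of the algorithm therefore adds at most $\kappa K_j$ vertices, among which at least $\delta K_j/2$ are new planted vertices. It follows that
\begin{equation}\label{eq:prec}
|S\cap C_\phi|\ge\frac{\delta}{2\kappa}\,|S| .
\end{equation}

\paragraph{The final set is large.}
For the $a$-th planted branch of height $j$, let $V_a$ be the vertex set of the graph $T$ from Section~\ref{sec:scan}. Each of these graphs is an informative subtree with the same probability $1-o(1)$. By Markov's inequality, with high probability at least half of them are. When the algorithm stops, each informative one has more than $\delta K_j/2$ vertices in $S$. Since $D^{h-j}K_j\ge K/2$,
\[
\frac{\delta K}{8}\le\sum_a|V_a\cap S|\le|S|+\sum_{a<b}|V_a\cap V_b| .
\]
A vertex within distance $i$ in $G_0$ of two given vertices $u\ne u'$ lies in a subtree of $G_0$ that contains both and has at most $2i+1$ vertices. The expected number of such subtrees is $O(1/n)$. The last sum therefore has expectation $O(K^2/n)=o(K)$, and $|S|\ge\delta K/9$ with high probability.

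If $|S|\le K$, then \eqref{eq:prec} completes the proof. Otherwise, \eqref{eq:prec} and Chebyshev's inequality show that the random subset contains at least $\delta K/(4\kappa)$ planted vertices with high probability. The algorithm takes at most $n$ steps, each of which is one pass through the list of informative subtrees.\qed

\subsection{Proof of Theorem \ref{thm:crit}: Critical density}

Likelihood ratios between Galton--Watson trees, and their second moments, were used in a similar role for graph alignment in \cite{GLM,GMS}. Let $x_h:=\E W_h^2/\lambda$ and $x_{-1}:=0$. By \eqref{eq:rec} and \eqref{eq:mom},
\begin{equation}\label{eq:xrec}
x_h=F_D(x_{h-1})/\lambda .
\end{equation}
This sequence increases to the smallest solution of $F_D(x)=\lambda x$ if there is one, and to infinity otherwise. Hence $x_h\to\infty$ if $\lambda<\ls$. If $\lambda\ge\ls$, then $x_h<\xs$ for all $h$, and $x_h\to\xs$ when $\lambda=\ls$. In particular, for $\lambda\ge\ls$ we have $\E\log\hW_h\le\log\E W_h^2=O(1)$, so $\gamma=0$.

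For the converse we study densities at which $\gamma=0$. The first lemma bounds the evidence in a tree from below by that of its most informative branch.

\begin{lemma}\label{lem:tail}
If $\gamma=0$, then $\sup_h\E\hW_h^\theta<\infty$ for some $\theta>0$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:gamma} and $\E[1/\hW_h]\le1$ give a constant $b>0$ with $\E\log^+\hW_h\le b$ for all $h$. Let $v$ be a planted vertex at depth $\ell$ in $\hT$. Applying \eqref{eq:rec} along the path to $v$ gives $\hW_{h+\ell}\ge\Pi_v\hW_h^{(v)}$. Here $\hW_h^{(v)}$ is the value of $W_h$ on the subtree at $v$, and $\Pi_v$ is $c^\ell$ times the product of the corresponding values at the planted siblings of the vertices on the path. These values are independent, so $\E[1/\Pi_v]\le c^{-\ell}$.

Let $B:=\max\{2,D/c\}$. By Markov's inequality and a union bound, $\min_v\Pi_v\ge B^{-\ell}/4$ with probability at least $3/4$. Suppose that $\P(\hW_h>4\e^{3b}B^\ell)\ge D^{-\ell}$. The $D^\ell$ variables $\hW_h^{(v)}$ are independent, so
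\[
\P(\log\hW_{h+\ell}>3b)\ge1-\e^{-1}-\tfrac14>\tfrac13 .
\]
This contradicts Markov's inequality. Thus $\P(\hW_h>4\e^{3b}B^\ell)<D^{-\ell}$ for all $h$ and $\ell$, and any positive $\theta<\log D/\log B$ will do.
\end{proof}

If $\gamma=0$, then the martingale $(W_h)$ is therefore uniformly integrable. Its limit $W$ is the density of $\hT$ with respect to $\T$. Moreover, $\hW_h$ converges almost surely to some $\hW\in(0,\infty)$, and $\E\hW^\theta=\sup_h\E W_h^{1+\theta}$ for $\theta\ge0$. Passing to the limit in \eqref{eq:rec} gives
\begin{equation}\label{eq:fix}
\hW=c\,\sigma_D\bigl(\hW^{(1)},\dots,\hW^{(D)},W^{(1)},\dots,W^{(N)}\bigr)\ge A\,\hW^{(1)},
\end{equation}
where $N\sim\mathrm{Poi}(\lambda)$, the arguments are independent copies of $\hW$ and $W$, and
\[
A:=c\,\sigma_{D-1}\bigl(\hW^{(2)},\dots,\hW^{(D)},W^{(1)},\dots,W^{(N)}\bigr).
\]
Define $\alpha_\lambda(\theta):=D\,\E A^\theta$. The next lemma is a one-sided version of the equation for tail exponents that is familiar from linear recursions \cite{Gol}.

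\begin{lemma}\label{lem:exp}
Suppose that $\gamma=0$ and that $\theta_0:=\sup\{\theta:\E\hW^\theta<\infty\}$ is finite. Then $\alpha_\lambda(\theta_0)\le1$.
\end{lemma}

\begin{proof}
Fix $R>1$, and let $\mathcal G$ be the event that $1/R\le A\le R$ and $\hW^{(2)},\dots,\hW^{(D)}\le R$. For $z>R^2$, the event $\mathcal G\cap\{A\hW^{(1)}>z\}$ forces $\hW^{(1)}>R$. Hence this event and its analogues for the other $D-1$ planted children are disjoint. Writing $\tau(z)=\P(\hW>z)$, we obtain from \eqref{eq:fix} that
\[
\tau(z)\ge D\,\E[\ind_{\mathcal G}\,\tau(z/A)]\qquad\text{for }z>R^2 .
\]
By Lemma~\ref{lem:tail}, $\theta_0>0$. Let $\theta=\theta_0+\eta$ with $0<\eta<\theta_0$, and let $I(t):=\E\min\{\hW,t\}^\theta$. Multiplying by $\theta z^{\theta-1}$ and integrating over $(R^2,t)$ gives
\[
I(t)\ge D\,\E[\ind_{\mathcal G}A^\theta]\,\bigl(I(t/R)-R^{3\theta}\bigr).
\]
Since $I(t)\to\infty$, it follows that $\liminf_kI(R^{k+1})/I(R^k)\ge D\,\E[\ind_{\mathcal G}A^\theta]$. On the other hand, $I(t)\le t^{2\eta}\,\E\hW^{\theta_0-\eta}$, so this lower limit is at most $R^{2\eta}$. Now let $\eta\downarrow0$, and then $R\to\infty$.
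\end{proof}

\begin{lemma}\label{lem:mono}
If $\gamma=0$ at two densities $\lambda<\lambda'$, then $\alpha_{\lambda'}(\theta)\le(\lambda/\lambda')^\theta\alpha_\lambda(\theta)$ for all $\theta>0$.
\end{lemma}

\begin{proof}
Let $\T'$ be $\hT$ with one planted child of the root and its descendants removed. By the Mecke formula, its density with respect to $\T$ is
\[
U=(D-1)!\,\lambda^{-(D-1)}\sigma_{D-1}(W^{(1)},\dots,W^{(N)}).
\]
Since $A=(D/\lambda)\,U(\T')$, we have
\begin{equation}\label{eq:alpha}
\alpha_\lambda(\theta)=D\,(D/\lambda)^\theta\,\E U^{1+\theta}.
\end{equation}
Give every vertex of a tree an independent $\mathrm{Poi}(\lambda'-\lambda)$ number of new children, each carrying an independent Galton--Watson tree of mean $\lambda'$. This operation maps the laws of $\T$ and $\T'$ at density $\lambda$ to those at density $\lambda'$. The new density $U$ is thus a conditional expectation of the old one, and $\E U^{1+\theta}$ does not increase by Jensen's inequality.
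\end{proof}

The last ingredient is an inequality between explicit polynomials.

\begin{lemma}\label{lem:third}
For every $D\ge2$ there is $y>0$ such that $\Phi_D(\xs,y)\le\ls^2\,y$.
\end{lemma}

\paragraph{Two moments at the critical density.}
Take $\lambda=\ls$, where we know that $\gamma=0$ and $\E W^2=\ls\xs$. By \eqref{eq:alpha}, \eqref{eq:mom} and \eqref{eq:ls},
\[
\alpha_{\ls}(1)=D^2F_{D-1}(\xs)/\ls=F_D'(\xs)/\ls=1 .
\]
The function $g(y):=\Phi_D(\xs,y)/\ls^2$ is increasing, and $g(0)\ge\ls^{-2}$. By Lemma~\ref{lem:third} it has a smallest positive fixed point $y_\star$. Since $g(y)>y$ on $[0,y_\star)$, we have $g'(y_\star)\le1$. The numbers $y_h:=\E W_h^3/\ls^2$ satisfy $y_0\le y_\star$ and $y_{h+1}\le g(y_h)$ by \eqref{eq:mom}. Hence $\E W^3\le\ls^2y_\star$, and
\[
\alpha_{\ls}(2)\le D^3\Phi_{D-1}(\xs,y_\star)/\ls^2=g'(y_\star)\le1 .
\]

\paragraph{Conclusion.}
Suppose that $\gamma=0$ at some $\lambda<\ls$. At this density $\E\hW=\sup_h\lambda x_h=\infty$, so its exponent $\theta_0$ lies in $(0,1]$. Lemmas \ref{lem:exp} and \ref{lem:mono} give $\alpha_{\ls}(\theta_0)<1$. Write $1=w\theta_0+2(1-w)$ with $w\in(0,1]$. By H\"older's inequality,
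\[
1=\alpha_{\ls}(1)\le\alpha_{\ls}(\theta_0)^w\,\alpha_{\ls}(2)^{1-w}<1 .
\]
This contradiction proves the theorem.\qed

\subsection{Proof of Theorem \ref{thm:lower}: Information theoretic lower bound}

The likelihood ratio of $\P_\phi$ with respect to $\P_0$ is $L_\phi=p^{-(K-1)}\ind\{\phi(\Gamma)\subseteq G\}$. Let $\bar\E$ denote expectation over independent uniform injections $\phi,\phi'$, and let $L:=\bar\E L_\phi$. Part (i) of the next lemma is the truncated second moment method, as used in \cite{BI,AV,BCHV}. Arguments related to part (ii) appear in \cite{BMVVX}.

\begin{lemma}\label{lem:trunc}
Let $0\le\tilde L_\phi\le L_\phi$ and $\tilde L:=\bar\E\tilde L_\phi$, and suppose that $\E_0\tilde L\to1$.
\begin{itemize}
\item[(i)] If $\E_0\tilde L^2\le1+o(1)$, then all tests are asymptotically powerless.
\item[(ii)] If $\E_0\bar\E[\tilde L_\phi\tilde L_{\phi'}\ind\{|C_\phi\cap C_{\phi'}|\ge\eta K\}]\to0$ for every $\eta>0$, then reconstruction is impossible.
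\end{itemize}
\end{lemma}

\begin{proof}
Every test has risk at least $1-\frac12\E_0|L-1|$, and $\E_0|L-1|\le(\E_0(\tilde L-1)^2)^{1/2}+1-\E_0\tilde L$. This proves (i).

For (ii), we may assume that $\widehat C$ is a function of $G$. Fix $\zeta>0$. Given $G$, let $\nu$ be the measure on injections with density $\tilde L_\phi\ind\{|\widehat C\cap C_\phi|\ge\zeta K\}$ with respect to the uniform law, and let $Z$ be its mass. The probability that $|\widehat C\cap C_\phi|\ge\zeta K$ is at most $\E_0Z+o(1)$. By Cauchy--Schwarz,
\[
\iint|C_\phi\cap C_{\phi'}|\,d\nu\,d\nu\ge\sum_{v\in\widehat C}\nu(v\in C_\phi)^2\ge\zeta^2KZ^2 .
\]
The integrand is at most $K$, so the pairs with $|C_\phi\cap C_{\phi'}|\ge\zeta^2K/2$ have mass at least $\zeta^2Z^2/2$. The hypothesis now gives $\E_0Z^2\to0$.
\end{proof}

\subsubsection{Proof of part (a)}

Here no truncation is needed, and $K=o(n)$. We have $\E_0[L_\phi L_{\phi'}]=p^{-X}$, where $X$ is the number of common edges of the two copies. For an integer $\ell$, let $X_\ell$ be the number of vertices $u$ of height at most $\ell$ with $\phi'(u)\in C_\phi$. We claim that for every fixed $\ell$ there is $t\in(1,2]$ such that
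\begin{equation}\label{eq:claim}
\bar\E\bigl[p^{-X}t^{X_\ell}\bigr]\le\exp\bigl(O(K^2/n)\bigr).
\end{equation}

By symmetry, we may identify $\phi(\Gamma)$ with $\Gamma$. A \emph{piece} is a nonempty subtree $P$ of $\Gamma$ together with an embedding of $P$ into $\Gamma$. Write $|P|$ for its number of vertices, and $|P|_\ell$ for the number of those with height at most $\ell$. The vertices and edges that $\phi'$ maps into $\Gamma$ form a forest, and its components define a set of pieces. A given set of disjoint pieces with $m$ vertices in total occurs with probability at most $1/(n)_m\le n^{-m}\e^{K^2/(n-K)}$. Summing over all sets of pieces gives
\[
\bar\E\bigl[p^{-X}t^{X_\ell}\bigr]\le\exp\Bigl(\frac{K^2}{n-K}+\frac\lambda n\sum_{\text{pieces}}\lambda^{-|P|}\,t^{|P|_\ell}\Bigr).
\]

Consider the pieces whose highest vertex is a given $u$ of height $i$, mapped to a given vertex $w$, and whose image avoids one given neighbor of $w$. Such a piece matches some children of $u$ to some of the at most $D$ other neighbors of $w$, and continues in the same way from each matched pair. By induction, the total weight of these pieces is at most $\tilde x_i$, where
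\[
\tilde x_{-1}=0,\qquad\tilde x_i=t^{\ind\{i\le\ell\}}F_D(\tilde x_{i-1})/\lambda .
\]
For $t=1$ this is \eqref{eq:xrec}, whose terms are strictly below $\xs$. So we can choose $t\in(1,2]$ with $\tilde x_i\le\xs$ for $i\le\ell$. Since $F_D(\xs)\le\lambda\xs$, the bound persists for all $i$. Allowing the one remaining neighbor of $w$ multiplies the bound by at most $1+D\xs$. There are $K^2$ choices of $(u,w)$, and \eqref{eq:claim} follows.

If $K=o(\sqrt n)$, then \eqref{eq:claim} gives $\E_0L^2\le1+o(1)$, so Lemma~\ref{lem:trunc}(i) applies. For reconstruction, fix $\eta>0$ and choose $\ell$ with $D^{-\ell}\le\eta/2$. At most $\eta K/2$ vertices have height greater than $\ell$, and therefore
\[
\bar\E\bigl[p^{-X}\ind\{|C_\phi\cap C_{\phi'}|\ge\eta K\}\bigr]\le t^{-\eta K/2}\exp\bigl(O(K^2/n)\bigr)\to0 .
\]
Lemma~\ref{lem:trunc}(ii) completes the proof.\qed

\subsubsection{Proof of part (b)}

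Now $K=O(\log n)$ and $h=O(\log\log n)$. Let $B_v$ be the subgraph induced by the vertices within distance $h$ of $v$, rooted at $v$. Let $\mathcal A$ be the class of rooted trees $t$ with depth at most $h$, maximum degree at most $\log n$, and $W_h(t)\le n^{1-\eps/2}$. These trees have at most $m_n:=(\log n)^{h+1}=n^{o(1)}$ vertices. With $o$ the root of $\Gamma$, we use the truncation $\tilde L_\phi:=L_\phi\ind\{B_{\phi(o)}\in\mathcal A\}$. Then
\[
\tilde L=\frac{n^K}{(n)_K}\cdot\frac1n\sum_vY_v,\qquad Y_v:=W_h(B_v)\,\ind\{B_v\in\mathcal A\},
\]
and $n^K/(n)_K\to1$.

\paragraph{First truncated moment.}
Let $t\in\mathcal A$ have $m$ vertices, of which $m'$ are at depth less than $h$. Uniformly in $t$,
\begin{align*}
\P_0(B_v\cong t)&=\frac{(n-1)_{m-1}}{|\mathrm{Aut}(t)|}\,p^{m-1}(1-p)^{m'(n-m)+\binom{m-1}2}\\
&=(1+o(1))\,\frac{\lambda^{m-1}\e^{-\lambda m'}}{|\mathrm{Aut}(t)|}=(1+o(1))\,\P(\T_{\le h}\cong t).
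\end{align*}
By \eqref{eq:bias}, $\E_0Y_v=(1+o(1))\P(\hT_{\le h}\in\mathcal A)$. Lemma~\ref{lem:gamma} and Chebyshev's inequality show that $\hW_h\le n^{1-\eps/2}$ with high probability. The tree $\hT_{\le h}$ has $n^{o(1)}$ vertices in expectation, and each degree exceeds $\log n$ with probability $n^{-\omega(1)}$. Hence $\E_0\tilde L\to1$.

\paragraph{Second truncated moment.}
We split $\sum_{u,v}Y_uY_v$ according to whether $B_u$ and $B_v$ share a vertex. Let $B$ and $B'$ be vertex-disjoint labeled trees in $\mathcal A$. The events $\{B_u=B\}$ and $\{B_v=B'\}$ each prescribe the status of certain pairs. The only pairs prescribed by both join $B$ to $B'$, and both events require them to be absent. Thus
\[
\P_0(B_u=B,\,B_v=B')\le(1-p)^{-m_n^2}\,\P_0(B_u=B)\,\P_0(B_v=B'),
\]
and disjoint balls contribute at most $1+o(1)$ to $\E_0\tilde L^2$.

If the balls meet, then $u$ and $v$ are within distance $2h$. The maximum degree of $G$ exceeds $\log n$ with probability $n^{-\omega(1)}$, and $Y_v\le n^{1-\eps/2}$ always. These pairs therefore contribute at most
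\[
(1+o(1))\,n^{-2}\Bigl((\log n)^{2h+1}n^{1-\eps/2}\sum_u\E_0Y_u+n^{4-\omega(1)}\Bigr)=o(1).
\]
This verifies the hypothesis of Lemma~\ref{lem:trunc}(i). It also verifies that of (ii), because two copies of $\Gamma$ in $G$ can share a vertex only if the balls around their roots meet.\qed

\subsection{Proof of Corollary \ref{cor:low}}

Let $\mu_h:=\lambda p_h$, which decreases to $0$ because $\lambda<\lambda_D$. We have $p_{h+1}=\P(\mathrm{Poi}(\mu_h)\ge D)=\e^{-\eta_h}\mu_h^D/D!$ for some $\eta_h\in[0,\mu_h]$. Equivalently,
\[
-\log p_{h+1}=-D\log p_h+\log c+\eta_h .
\]
Solving this recursion gives $-\log p_h=\beta K_h+O(1)$ for a constant $\beta$, which is positive since $p_h\to0$.

We claim that $\gamma>\beta$. By \eqref{eq:bias}, $p_hW_h$ is the density of $\hT_{\le h}$ with respect to the law of $\T_{\le h}$ given $W_h>0$. The corresponding relative entropy is $d_h:=\E\log\hW_h+\log p_h\ge0$, so $\gamma\ge\beta$. With $\xi_h\ge0$ as in \eqref{eq:xi} below, $d_{h+1}=Dd_h+\E\xi_h-\eta_h$. Suppose that $\gamma=\beta$. Then $d_h$ is bounded, and so
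\begin{equation}\label{eq:dh}
d_h=\sum_{k\ge h}D^{h-k-1}(\eta_k-\E\xi_k)\le\mu_h\to0 .
\end{equation}
By Pinsker's inequality, the density $p_hW_h$ tends to $1$ in probability under both laws. With probability $\mu_h\e^{-\mu_h}$, exactly one unplanted child of the root of $\hT$ has a positive value of $W_h$. Given this event, $\xi_h\to\log(D+1)$ in probability. Since $\log(D+1)>1$, we obtain $\E\xi_h>\mu_h\ge\eta_h$ for all large $h$. Then \eqref{eq:dh} makes $d_h$ negative, which is impossible. This proves the claim.

For (a), note that $\beta K_{\underline h}\le\log n+O(1)$ and $K_{\underline h-h_0}\le D^{-h_0}K_{\underline h}$. Theorem~\ref{thm:lower}(b) thus applies when $D^{h_0}>\gamma/\beta$. For (b), take $n=\lceil\exp((\beta+\gamma)K_h/2)\rceil$. For large $h$ we have $p_h>\log(n)/n$, while $\gamma K_h\ge(1+\eps)\log n$ for a fixed $\eps>0$, so Theorem~\ref{thm:scan} applies. For (c), $h\ge\overline h$ implies $\gamma K\ge(\gamma/\beta)\log n-O(1)$, so Theorem~\ref{thm:rec} applies.\qed

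\subsection{Proof of auxiliary results}\label{sec:aux}

\subsubsection{Proof of Lemma \ref{lem:gamma}}

Let $\hW_h^{(1)},\dots,\hW_h^{(D)}$ be the values of $W_h$ at the planted children of the root of $\hT$, and let $\Sigma$ be the sum of its values at the other children. By \eqref{eq:rec}, $\hW_{h+1}/c$ lies between $\prod_i\hW_h^{(i)}$ and $\prod_i(\hW_h^{(i)}+\Sigma)$. Hence
\begin{equation}\label{eq:xi}
\log\hW_{h+1}=\log c+\sum_{i=1}^D\log\hW_h^{(i)}+\xi_h,\qquad0\le\xi_h\le\sum_{i=1}^D\log\bigl(1+\Sigma/\hW_h^{(i)}\bigr).
\end{equation}
Since $\E[\Sigma/\hW_h^{(i)}]\le\lambda$ and $\log^2(1+z)\le z$ for $z\ge0$, we have $\E\xi_h^2\le D^2\lambda$. Iterating \eqref{eq:xi} gives
\[
\E\log\hW_h=\sum_{i<h}D^{h-1-i}(\log c+\E\xi_i)=\gamma K_h+O(1),
\]
where $\gamma:=(D-1)\sum_{i\ge0}D^{-i-2}(\log c+\E\xi_i)$. The left-hand side is a relative entropy, so $\gamma\ge0$.

The same iteration writes $\log\hW_h$ as a constant plus one term $\xi$ for each planted vertex at depth $k<h$. The $D^k$ terms at depth $k$ are independent. By the triangle inequality, the standard deviation of $\log\hW_h$ is at most $\sum_{k<h}D^{k/2}D\sqrt\lambda=O(\sqrt{K_h})$.\qed

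\subsubsection{Proof of Lemma \ref{lem:third}}

\paragraph{\normalfont\emph{Case 1} ($D\ge7$):}
The matching polynomial of a graph has only real roots \cite{HL}, so $F_D(x)=\prod_{i=1}^D(1+r_ix)$ with $r_i>0$. The numbers $b_i:=r_i/(1+r_i\xs)$ sum to $F_D'(\xs)/F_D(\xs)=1/\xs$. By Maclaurin's inequality,
\[
(D)_k^2F_{D-k}(\xs)=F_D^{(k)}(\xs)=k!\,\sigma_k(b_1,\dots,b_D)F_D(\xs)\le(D)_k(D\xs)^{-k}F_D(\xs).
\]
Also $M_d\le F_d^3$, because $(d)_{r+s}\le(d)_r(d)_s$. Taking $y=(D\xs)^3$ in \eqref{eq:Phi}, we obtain
\[
\Phi_D(\xs,y)\le\e\,F_D(\xs)^3=\frac{\e\ls}{D^3}\,\ls^2\,y .
\]
It remains to show that $\e\ls\le D^3$. For $k\ge2$ we have $(D)_k^2\le(D(D-1))^k$. Evaluating $F_D(x)/x$ at $x=1/(D(D-1))$ thus gives $\ls\le\e D(D-1)+D$. This suffices, since $\e^2(D-1)+\e\le D^2$ for $D\ge7$.

\paragraph{\normalfont\emph{Case 2} ($2\le D\le6$):}
The polynomial $xF_D'(x)-F_D(x)$ is increasing on $(0,\infty)$ and vanishes at $\xs$. It changes sign between the numbers $x_-$ and $x_+$ in the table below. The last two columns follow by substitution in the finite sums that define $\Phi_D$ and $F_D$.
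\begin{center}
\begin{tabular}{cccccc}
\toprule
$D$&$x_-$&$x_+$&$y$&$\Phi_D(x_+,y)$&$F_D'(x_-)^2\,y$\\
\midrule
2&0.707&0.708&3&$<139$&$>139$\\
3&0.220&0.221&0.3&$<85$&$>94$\\
4&0.103&0.104&0.06&$<59$&$>69$\\
5&0.059&0.060&0.025&$<59$&$>76$\\
6&0.038&0.039&0.01&$<50$&$>66$\\
\bottomrule
\end{tabular}
\end{center}
For instance, $\Phi_2(x,y)=1+12x+30x^2+8x^3+8(1+3x)y+4y^2$, and the two values in the first row are $138.34\ldots$ and $139.86\ldots$. In every row, monotonicity and \eqref{eq:ls} give
\[
\Phi_D(\xs,y)\le\Phi_D(x_+,y)<F_D'(x_-)^2\,y\le\ls^2\,y ,
\]
which proves the lemma.\qed

\end{document}
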